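# Fast Deterministic Parallel Flow Rounding and Bipartite Edge Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the parallel time and the space needed to round flows and to edge color bipartite graphs optimally. Lev, Pippenger and Valiant (1981) color a bipartite graph of maximum degree $\Delta$ with $\Delta$ colors in $O(\log n\log\Delta)$ parallel time when $\Delta$ is a power of two. For other degrees, the time and space bounds have stayed at $O(\log^2 n)$, even for finding one perfect matching in a cubic bipartite graph.

We achieve $O(\log n\,(\log\Delta+\log\log n))$ for every $\Delta$. The bound holds both for time on a deterministic EREW PRAM with polynomially many processors and for deterministic space. In particular, a perfect matching in a regular bipartite graph of polylogarithmic degree can be found in time $O(\log n\log\log n)$, which is optimal up to the factor $\log\log n$.

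The main ingredient is an algorithm that makes any fractional flow integral, preserves all demands exactly, and changes each value by less than $1+\varepsilon$. Its complexity is $O(\log n\,(\log\varepsilon^{-1}+\log\log n))$. Earlier algorithms gain one bit of precision per step, whereas ours removes a constant fraction of the bits of the error.

## 1 Introduction

This paper is about turning fractional flows into integral ones, quickly in parallel and with little memory. The main application is a faster algorithm for Kőnig's edge coloring theorem.

**Models of computation.** Throughout, $n$ bounds the number of vertices and edges of the input, and input numbers are rationals with $O(\log n)$ bits. We say that a problem has *complexity* $O(T)$ if it can be solved in both of the following ways:

- by a deterministic exclusive-read exclusive-write (EREW) PRAM in time $O(T)$ with $n^{O(1)}$ processors;
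- by a deterministic Turing machine with $O(T)$ bits of work space.

**Flow rounding and edge coloring.** Given a directed graph and a demand $b(v)$ at each vertex, a *$b$-flow* assigns values to the arcs so that the net outflow of each vertex $v$ is $b(v)$. Negative values are allowed. If $b$ is integral, then every $b$-flow $f$ has a *rounding*: a $b$-flow $g$ with $g(e)\in\{\lfloor f(e)\rfloor,\lceil f(e)\rceil\}$ for all $e$.

For example, direct a $\Delta$-regular bipartite graph from left to right and put $1/\Delta$ on every edge. A rounding of this flow is a perfect matching. Removing such matchings one after another proves Kőnig's theorem that bipartite graphs of maximum degree $\Delta$ are $\Delta$-edge-colorable.

**Why are powers of two easier?** If all degrees are even, pairing the edges at each vertex partitions the graph into closed trails. In a bipartite graph, taking every second edge of each trail halves all degrees exactly [Gab76]. This step has complexity $O(\log n)$. Repeating it gives a $\Delta$-edge coloring with complexity $O(\log n\log\Delta)$ when $\Delta$ is a power of two [LPV81]. There is no equally simple way to divide by three.

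**The log-squared barrier.** For general $\Delta$, the algorithm of [LPV81] takes time $O(\log^2 n\log\Delta)$. Cohen's flow rounding algorithm [Coh95] takes time $O(\log^2 n)$, and together with the reduction in Section 4 it gives $O(\log^2 n)$ for every $\Delta$. The bottleneck is that a value such as $1/3$ is expanded to $\Theta(\log n)$ binary digits, each of which costs one halving step. To our knowledge, no algorithm with $o(\log^2 n)$ EREW time or space was known even for $\Delta=3$. This raises the question whether degrees other than powers of two really cost an additional logarithmic factor.

### 1.1 Our Contributions

We show that they do not.

**Theorem 1.1.** *For every $\Delta$, a $\Delta$-edge coloring of a bipartite multigraph of maximum degree $\Delta$ can be computed with complexity $O(\log n\,(\log\Delta+\log\log n))$.*

The bound is $o(\log^2 n)$ whenever $\Delta=n^{o(1)}$. For $\Delta\ge\log n$ it matches the bound for powers of two. In a regular graph every color class is a perfect matching, so we obtain the following.

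**Corollary 1.2.** *A perfect matching in a regular bipartite multigraph of degree $(\log n)^{O(1)}$ can be computed with complexity $O(\log n\log\log n)$.*

**Flow rounding.** Both statements follow from a result that has no restriction on degrees.

**Theorem 1.3.** *Let $b$ be integral, let $f$ be a $b$-flow, and let $\varepsilon\in[1/n,1]$. The following can be computed from $f$ with complexity $O(\log n\,(\log\varepsilon^{-1}+\log\log n))$:*

1. *an integral $b$-flow $g$ with $|g(e)-f(e)|<1+\varepsilon$ for every arc $e$;*
2. *a rounding of $f$, provided that every non-integral value of $f$ is at distance at least $\varepsilon$ from the integers.*

**Implications for permutation routing.** The purpose of [LPV81] was to set the switches of a Clos network. Their algorithm takes time $O(\log^2 n)$ if all switch sizes are powers of two, and $O(\log^3 n)$ otherwise. We nearly close this gap.

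**Corollary 1.4.** *For a recursive Clos network with $n$ inputs and arbitrary switch sizes, switch settings realizing a given permutation can be computed with complexity $O(\log^2 n\log\log n)$.*

**Limitations.** There is little room left below Corollary 1.2.

**Theorem 1.5.** *Finding a perfect matching in a simple cubic bipartite graph is hard for logarithmic space. It requires time $\Omega(\log n)$ on a CREW PRAM, and hence on an EREW PRAM, with any number of processors.*

Our gains concern parallel time and space only. We use a large polynomial number of processors, whereas [LPV81] uses a linear number. The space-bounded algorithm is not claimed to run in polynomial time.

**Open Problem I: Logarithmic space.** Can the factor $\log\log n$ in Corollary 1.2 be removed for cubic graphs?

**Open Problem II: Large degrees.** For $\Delta=n^{\Omega(1)}$ our bound is still $O(\log^2 n)$. Can a rounding of an arbitrary flow be found with complexity $o(\log^2 n)$?

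### 1.2 Related Work

**Regular bipartite graphs.** Sharan and Wigderson [SW96] and Kulkarni [Kul06] gave alternative parallel matching algorithms for cubic and small-degree regular bipartite graphs. Neither goes below time $O(\log^2 n)$. The bound of [LPV81] is still the one used in recent work on parallel edge coloring [EK26]. In the sequential setting, the gap between powers of two and other degrees was closed by Cole, Ost and Schirra [COS01].

**General bipartite matching.** Chatterjee, Ghosh, Gurjar, Raj and Thierauf recently placed bipartite matching in NC [CGGRT26]; see also [KS26]. This does not imply our bounds. The general problem is NL-hard [CSV84], so solving it in space $o(\log^2 n)$ would improve Savitch's theorem.

**Techniques.** Our algorithm combines several known tools. Sampling from a flow decomposition goes back to Raghavan and Thompson [RT87]. Loop erasure and its description by last visits are standard in the theory of random walks [Law80]. Set balancing with small-bias spaces is due to Naor and Naor [NN93], and a schedule of $O(\log\log n)$ sampling steps with growing independence appears in [CRSW13]. The last step of our algorithm is the usual bitwise rounding [Gab76, Coh95, Alo03]. Our contribution is the iteration that uses these tools to shrink the rounding error polynomially while keeping all demands exact.

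### 1.3 Our Algorithm in a Nutshell

Consider a cubic bipartite graph with the flow $f\equiv1/3$.

**Exact demands first.** We start with an integral flow $g$ that meets all demands but may differ from $f$ by $X\approx n$ on some arcs. Such a flow is easy to find on a spanning forest. From then on we only add circulations, so the demands stay exact.

**Dividing by sampling.** The vector $c=3(f-g)$ is an integral circulation, and we would like to add $c/3$ to $g$. We view $c$ as a multigraph with $|c(e)|$ copies of each arc $e$, decompose it into closed trails, and keep each trail with probability $1/3$.

**Why are closed trails not enough?** One trail may contain all copies of an arc, and then sampling gives no concentration. We therefore cut the trails into *simple* cycles, each of which contains at most one copy of any arc. Although the natural procedure for this uses a stack, it can be carried out in logarithmic space. Sampling now reduces the error from $X$ to roughly $\sqrt X$. After $O(\log\log n)$ repetitions, the error is polylogarithmic.

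**From small error to a rounding.** We run this procedure on $2^sf$ instead of $f$, for a suitable $s=O(\log\log n)$, and divide the result by $2^s$. This gives a flow that is close to $f$, meets the demands exactly, and has only $s$ binary digits after the point. Then $s$ halving steps finish the job.

## 2 Preliminaries

### 2.1 Notation

Logarithms are to base two. Since $n$ is only an upper bound, we assume $n\ge2^{16}$. Graphs may have parallel edges but no loops, and their edges are numbered.

For a directed graph $(V,A)$ and $x\in\mathbb Q^A$, let $\partial x(v)$ be the net outflow at $v$, and let $\|x\|=\max_e|x(e)|$. Thus $x$ is a $b$-flow if $\partial x=b$. It is a *circulation* if $\partial x=0$, and it is *$1/K$-integral* if $Kx$ is integral.

### 2.2 Stages and Subroutines

A *stage* is a function computable in deterministic logarithmic space. A composition of a constant number of stages is again a stage. Our algorithms apply stages from a fixed finite list to a string that holds the current data, the loop counters, and $n$ in unary. The following standard fact lets us treat both models at once (see [KR90] for the PRAM techniques).

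**Lemma 2.1.** *A sequence of $r$ stages has complexity $O(r\log n)$, provided that the lengths of all intermediate strings are bounded by one fixed polynomial in $n$.*

*Proof.* For space, recompute each bit of an intermediate string whenever it is needed. The recursion has depth $r$ and uses $O(\log n)$ bits per level.

For time, each output bit of a stage is decided by a logspace machine, which we may assume has a unique accepting configuration. Its configuration graph has polynomial size and bounded degree, and can be built in time $O(\log n)$. The component of the accepting configuration is a tree. Pointer jumping along its Euler tour decides in EREW time $O(\log n)$ whether it contains the initial configuration. ∎

The next two lemmas are classical [Gab76, Coh95].

**Lemma 2.2 (Euler orientation).** *One stage orients any multigraph so that every vertex of even degree has equal in-degree and out-degree.*

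*Proof.* At each vertex, pair the incident edges consecutively, leaving one unpaired if the degree is odd. The pairs link the edges into trails. Give each edge a default direction, and orient each trail consistently with the default direction of its lowest-numbered edge. To orient a given edge, it suffices to walk along its trail with a constant number of pointers. ∎

**Lemma 2.3 (Halving).** *If $b$ is integral, then a rounding of a $2^{-s}$-integral $b$-flow $x$ can be computed in $s$ stages.*

*Proof.* Let $s\ge1$. Since $2^sb$ is even, every vertex is incident to an even number of arcs $e$ for which $2^sx(e)$ is odd. Reorient these arcs by Lemma 2.2. Add $2^{-s}$ to $x(e)$ if the new direction agrees with that of $e$, and subtract $2^{-s}$ otherwise. The result is a $2^{-(s-1)}$-integral $b$-flow, and each value stays in $[\lfloor x(e)\rfloor,\lceil x(e)\rceil]$. Now use induction on $s$. ∎

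We also use two published results.

**Theorem 2.4 ([Rei08]).** *Whether two vertices of an undirected graph are connected can be decided in logarithmic space.*

**Theorem 2.5 ([AGHP92]).** *Choose $\alpha,\beta\in\mathbb F_{2^w}$ independently and uniformly. For $0\le i<N$, let $\xi_i=\langle\alpha^i,\beta\rangle$ be the inner product modulo two of the coordinate vectors of $\alpha^i$ and $\beta$. Then the joint distribution of any $r$ of the bits $\xi_i$ is within $\ell_1$-distance $2^{r/2}N/2^w$ of uniform.*

Each $\xi_i$ is computable in space $O(w+\log N)$. This includes finding an irreducible polynomial of degree $w$ by exhaustive search.

## 3 Flow Rounding

In this section we prove Theorem 1.3.

### 3.1 High-Level Overview

The algorithm maintains an integral flow $g$ and a fractional flow $x$, which stands in for the input. The denominator of $x$ determines our sampling probability. To sample with a seed of $O(\log n)$ bits, we need this denominator to be polynomial in the current error bound. We therefore shrink both quantities together.

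**Definition 3.1.** For a positive integer $y$, a *$y$-pair* $(x,g)$ consists of a $2^{-16y}$-integral flow $x$ and an integral flow $g$ such that $\partial x=\partial g$ and $\|x-g\|\le2^{8y}$.

The main step turns a $y$-pair into a $\lceil3y/4\rceil$-pair and hardly moves $x$. The first pair comes from a spanning forest.

**Lemma 3.2.** *Let $b$ be integral, let $f$ be a $b$-flow, and let $K\le n^{16}$ be a positive integer. One stage computes a $1/K$-integral $b$-flow $x$ with $\|x-f\|\le n/K$.*

*Proof.* Ignore directions, and let $T$ consist of the arcs whose endpoints are not connected by lower-numbered arcs. This is a maximal spanning forest, and Theorem 2.4 computes it in logarithmic space. For $e\notin T$, let $\chi_e$ be the unit circulation around the cycle in $T+e$, with $\chi_e(e)=1$. Define
$$x=f+\sum_{e\notin T}\Big(\frac{\lfloor Kf(e)\rfloor}{K}-f(e)\Big)\chi_e .$$
Then $x$ is a $b$-flow, $\|x-f\|\le n/K$, and $x(e)=\lfloor Kf(e)\rfloor/K$ for $e\notin T$.

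For $e\in T$, let $S$ be the component of $T-e$ that contains the tail of $e$. Summing the demands over $S$ gives
$$x(e)=\sum_{v\in S}b(v)-\sum_{e'\notin T\text{ leaving }S}x(e')+\sum_{e'\notin T\text{ entering }S}x(e').$$
Hence $x(e)$ is a multiple of $1/K$. By Theorem 2.4, it is computable in logarithmic space. ∎

### 3.2 Cutting Trails into Simple Cycles

**Lemma 3.3.** *Suppose that every vertex of a directed multigraph has equal in-degree and out-degree. One stage partitions its arcs into simple directed cycles.*

*Proof.* At each vertex, pair the $i$-th incoming arc with the $i$-th outgoing arc. This partitions the arcs into closed trails. In logarithmic space we can list them, starting each at its lowest-numbered arc. It remains to process one closed trail
$$v_0,a_1,v_1,\dots,a_L,v_L=v_0 .$$

We define simple paths $P_0,\dots,P_L$, where $P_t$ leads from $v_0$ to $v_t$. The path $P_0$ is the single vertex $v_0$. For $t\ge1$ there are two cases.

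- If $v_t\notin P_{t-1}$, obtain $P_t$ by appending $a_t$ to $P_{t-1}$.
- If $v_t\in P_{t-1}$, let $P_t$ be the part of $P_{t-1}$ up to $v_t$. The rest of $P_{t-1}$, together with $a_t$, is a simple cycle $C_t$.

Since $P_L$ has no arcs, the cycles $C_t$ partition the trail. We cannot store $P_t$, but we can recover it from the following claim.

*Claim. Let $v\ne v_t$ be a vertex of $P_t$, and let $j=\max\{i\le t:v_i=v\}$. Then $P_t$ leaves $v$ by the arc $a_{j+1}$.*

We use induction on $t$; the case $t=0$ is vacuous. Suppose first that $v=v_{t-1}$. The second case above would have removed $v$ from the path, so the first case applies. Then $P_t$ leaves $v$ by $a_t$, and $j=t-1$. If instead $v\ne v_{t-1}$, then $v$ lies on $P_{t-1}$, and step $t$ changes neither $j$ nor the arc leaving $v$. This proves the claim.

By the claim, we can traverse any $P_t$ from $v_0$ while storing only $t$, the current vertex, and a constant number of indices for scanning the trail. For $t=1,\dots,L$, we traverse $P_{t-1}$. If we meet $v_t$, we output the remaining arcs of $P_{t-1}$ and $a_t$ as one cycle. ∎

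### 3.3 Dividing a Circulation

In this subsection, $Y$ and $q$ are powers of two with
$$\log^2n\le Y\le n,\qquad B:=Y^{24},\qquad 2\le q\le B. \tag{1}$$
We first prove the version of deterministic set balancing that we need.

**Lemma 3.4.** *Given at most $n$ subsets of $\{1,\dots,M\}$, where $M\le nB$ and each subset has size at most $B$, one stage computes a set $Z\subseteq\{1,\dots,M\}$ such that every given subset $S$ satisfies*
$$\Big|\,|Z\cap S|-\frac{|S|}{q}\Big|\le Y\sqrt{B/q}. \tag{2}$$

*Proof.* Put $\mu=B/q\ge1$, and let $t$ be the smallest even integer with $Y^{t/2}\ge4n$. Since $Y\ge2^8$, we have
$$t\le2\lceil(\log n+2)/8\rceil\le\log n\le\sqrt Y .$$
By minimality, $Y^{t/2}<4nY\le4n^2$. Hence $B^t\le(4n^2)^{48}$.

Give each element $j$ its own block of $\log q$ random bits, and put $j$ into $Z$ if the block is all zero. Let $W_j=\mathbf 1[j\in Z]-1/q$. Fix a given subset $S$, and let $W=\sum_{j\in S}W_j$.

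*Independent bits.* Suppose first that the bits are independent and uniform. Expand $W^t$ into monomials $W_{j_1}\cdots W_{j_t}$. Group them by the partition of the $t$ positions into classes with equal index. There are at most $t^t$ partitions.

If some class is a singleton, the monomial has expectation zero. Otherwise there are $u\le t/2$ classes. For $r\ge2$ we have $|\mathbb E W_j^r|\le\mathbb EW_j^2\le1/q$. Such a partition therefore contributes at most $|S|^uq^{-u}\le\mu^{t/2}$. It follows that $\mathbb EW^t\le t^t\mu^{t/2}$.

*Pseudorandom bits.* Now generate the $N=M\log q$ bits by Theorem 2.5, with the least positive $w$ for which $2^w\ge NB^{2t}$. Then $w=O(\log n)$.

Each monomial has absolute value at most one and depends on at most $t\log q$ bits. Its expectation therefore changes by at most $q^{t/2}N/2^w\le B^{-t}$. There are at most $B^t$ monomials, so now
$$\mathbb EW^t\le t^t\mu^{t/2}+1\le2t^t\mu^{t/2}.$$
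By Markov's inequality,
$$\Pr\big[|W|>Y\sqrt\mu\,\big]\le2(t/Y)^t\le2Y^{-t/2}\le\frac1{2n}.$$

By a union bound, some seed $(\alpha,\beta)$ satisfies (2) for all given subsets. We try the seeds in order and use the first one that does. This takes logarithmic space, since (2) is equivalent to the integer inequality $(q|Z\cap S|-|S|)^2\le Y^2Bq$. ∎

**Lemma 3.5 (Approximate division).** *Assume (1), and let $c$ be an integral circulation with $\|c\|\le B$. One stage computes an integral circulation $c'$ with*
$$\|c'-c/q\|\le Y\sqrt{B/q}.$$

*Proof.* Replace each arc $e$ by $|c(e)|$ parallel copies, reversed if $c(e)<0$. The resulting multigraph has at most $nB$ arcs, and every vertex has equal in-degree and out-degree. Lemma 3.3 partitions it into simple cycles $C_1,\dots,C_M$, where $M\le nB$.

Let $S_e$ be the set of indices $j$ for which $C_j$ contains a copy of $e$. All copies of $e$ have the same tail, so a simple cycle contains at most one of them. Hence $|S_e|=|c(e)|\le B$.

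Apply Lemma 3.4 to the sets $S_e$, and define $c'(e)=\operatorname{sign}(c(e))\cdot|Z\cap S_e|$. This is the sum of the unit circulations around the cycles $C_j$ with $j\in Z$, so it is an integral circulation. The error bound is (2). ∎

### 3.4 The Algorithm

Two approximate divisions give the main step.

**Lemma 3.6 (Error reduction).** *Let $(x,g)$ be a $y$-pair with $\log^2n\le2^y\le n$, and let $y'=\lceil3y/4\rceil$. One stage computes a $y'$-pair $(x',g')$ with $\partial x'=\partial x$ and $\|x'-x\|\le2^{-y}$.*

*Proof.* Put $Y=2^y$, $K=Y^{16}$ and $K'=2^{16y'}$. Since $y\ge8$, we have $Y^{12}\le K'<K$. The vector $c=K(x-g)$ is an integral circulation with $\|c\|\le Y^{24}=B$.

Lemma 3.5 with $q=K$ gives an integral circulation $c_1$ with
$$\|c_1-(x-g)\|\le Y\sqrt{Y^8}=Y^5 .$$
Set $g'=g+c_1$. Then $g'$ is integral and $\|g'-x\|\le Y^5$.

Lemma 3.5 with $q=K/K'$ gives an integral circulation $c_2$ with
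$$\|c_2-K'(x-g)\|\le Y\sqrt{Y^8K'}=Y^5\sqrt{K'} .$$
Set $x'=g+c_2/K'$. Then $x'$ is $1/K'$-integral and $\|x'-x\|\le Y^5/\sqrt{K'}\le1/Y$.

Both new flows differ from $g$ by a circulation, so $\partial x'=\partial g'=\partial x$. Finally,
$$\|x'-g'\|\le Y^5+1\le Y^6\le2^{8y'}. \qquad ∎$$

> **Algorithm 1: Flow rounding**
>
> **Input:** a $b$-flow $f$ with $b$ integral, and $\varepsilon\in[1/n,1]$.
> **Output:** an integral $b$-flow at distance less than $1+\varepsilon$ from $f$.
>
> 1. Let $s$ be the least integer with $2^s\ge2\varepsilon^{-1}\lceil\log n\rceil^{16}$. Set $y=\lfloor\log n\rfloor$.
> 2. Apply Lemma 3.2 to $2^sf$, with $K=2^{16y}$ to obtain $x$, and with $K=1$ to obtain $g$.
> 3. While $2^y\ge\lceil\log n\rceil^2$, update $(x,g)$ by Lemma 3.6 and replace $y$ by $\lceil3y/4\rceil$.
> 4. Return the rounding of $g/2^s$ given by Lemma 2.3.

*Proof of Theorem 1.3.* We first show that Algorithm 1 proves part 1.

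**Correctness.** After Step 2, both $x$ and $g$ are $2^sb$-flows, with $\|x-2^sf\|\le1$ and $\|g-2^sf\|\le n$. Since $n+1\le2^{8y}$, they form a $y$-pair. By Lemma 3.6, $(x,g)$ remains a $y$-pair of $2^sb$-flows throughout Step 3.

The values of $y$ in this loop are distinct positive integers, so $x$ moves by at most $\sum_{y\ge1}2^{-y}=1$ in total. When the loop ends, $\|x-g\|\le2^{8y}<\lceil\log n\rceil^{16}$. Therefore
$$\|g-2^sf\|\le\lceil\log n\rceil^{16}+2\le2^s\varepsilon .$$
Thus $g/2^s$ is a $2^{-s}$-integral $b$-flow within distance $\varepsilon$ of $f$. Step 4 makes it integral and changes each value by less than one.

**Complexity.** Inside the loop $y\ge8$, so $\lceil3y/4\rceil\le7y/8$. Step 3 therefore takes $O(\log\log n)$ stages. Step 4 takes $s=O(\log\varepsilon^{-1}+\log\log n)$ stages.

Between stages we keep only the input, the counters, and at most two flows. In Step 3, these flows stay within distance $n^8+2$ of $2^sf$ and have denominators at most $n^{16}$. In Step 4, the flow stays within distance $2$ of $f$ and has denominator at most $2^s=n^{O(1)}$. So one fixed polynomial bounds the lengths of all intermediate strings, and Lemma 2.1 applies.

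**Part 2.** Fix the arcs on which $f$ is integral, delete them, and adjust $b$, which stays integral. Apply part 1 to the remaining arcs. On such an arc $e$, every integer other than $\lfloor f(e)\rfloor$ and $\lceil f(e)\rceil$ is at distance at least $1+\varepsilon$ from $f(e)$. Hence the result is a rounding. ∎

## 4 Bipartite Edge Coloring

We use Theorem 1.3 only once, to extract a regular subgraph whose degree is a power of two. The remaining edges are handled by lending them finished color classes, an idea of Gabow and Kariv [GK82].

*Proof of Theorem 1.1.* A bipartition can be found in one stage. Indeed, two vertices of a component are on the same side exactly when an even walk joins them, and this is a connectivity question in the bipartite double cover.

Add a second copy of the graph with the sides exchanged, and join each vertex $v$ to its copy by $\Delta-\deg(v)$ parallel edges. This gives a $\Delta$-regular bipartite multigraph $G$ of size $O(n^2)$. It suffices to color $G$.

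Let $D$ be the power of two with $D\le\Delta<2D$. Any $D$-regular bipartite multigraph can be partitioned into $D$ perfect matchings in $\log D$ stages. In each stage, we apply Lemma 2.2 to every current part and split that part according to the directions of its edges. This settles the case $\Delta=D$.

Otherwise, let $r=\Delta-D$, so that $0<r<D$. Direct $G$ from left to right and put $D/\Delta$ on every edge. The demands of this flow are $\pm D$, and its values are at distance at least $1/\Delta$ from the integers. By Theorem 1.3(2), we obtain a $D$-regular spanning subgraph $H$.

Partition $H$ into $D$ perfect matchings, and make $r$ of them color classes. The other $D-r$ matchings, together with the $r$-regular graph $G-H$, form a $D$-regular graph. Partition it into $D$ further color classes. We have used $r+D=\Delta$ colors, one call to Theorem 1.3 with $\varepsilon=1/\Delta$, and $O(\log\Delta)$ other stages. ∎

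## 5 Applications

### 5.1 Permutation Routing

Let $k_1,\dots,k_r\ge2$ and $n=k_1\cdots k_r$. The *recursive Clos network* $\mathcal C(k_1,\dots,k_r)$ is a single $k_1\times k_1$ switch if $r=1$. For $r>1$, it has $n/k_1$ input switches and $n/k_1$ output switches of size $k_1\times k_1$. Between them lie $k_1$ copies of $\mathcal C(k_2,\dots,k_r)$. Every input or output switch has one link to each copy.

*Proof of Corollary 1.4.* We use the standard reduction to edge coloring, as in [LPV81]. Given a permutation $\pi$, join the switch of input $i$ to the switch of output $\pi(i)$, for every $i$. This gives a $k_1$-regular bipartite multigraph.

A $k_1$-edge coloring assigns each request to a middle copy so that no link is used twice. It therefore determines the settings of the outer switches and a permutation for each copy. We recurse on all copies at once. By Theorem 1.1, the total complexity is
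$$\sum_{i=1}^rO\big(\log n\,(\log k_i+\log\log n)\big)=O(\log^2n+r\log n\log\log n).$$
The claim follows since $r\le\log n$. ∎

### 5.2 Multi-Way Splitting

The next corollary is an algorithmic form of de Werra's theorem on equitable edge colorings and of Petersen's 2-factor theorem. Its cost does not depend on the maximum degree.

**Corollary 5.1.** *Let $2\le k\le n$. With complexity $O(\log n\,(\log k+\log\log n))$, one can*

1. *partition the edges of any bipartite multigraph into $k$ parts so that each vertex $v$ has $\lfloor\deg(v)/k\rfloor$ or $\lceil\deg(v)/k\rceil$ edges in each part;*
2. *partition any $2k$-regular multigraph into $k$ spanning 2-regular subgraphs.*

*Proof.* For part 1, split each vertex into copies of degree $k$ and at most one copy of smaller degree, and apply Theorem 1.1. A copy of degree $k$ sees each color exactly once. The remaining copy sees each color at most once.

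For part 2, orient the graph by Lemma 2.2. Split each vertex into one copy holding its outgoing edges and one holding its incoming edges. The result is a $k$-regular bipartite multigraph. Each class of a $k$-edge coloring has degree two at every original vertex. ∎

## 6 Lower Bound

We encode a product of permutations of $\{0,1,2\}$ in a cubic graph, so that every perfect matching reveals one value of the product.

*Proof of Theorem 1.5.* Consider a directed path in which every arc $e$ carries a permutation $\pi_e$ of $\{0,1,2\}$. Let $\pi$ be the composition of these permutations in the order of the path.

For each node $v$ of the path and each $i\in\{0,1,2\}$, create a gadget $(v,i)$, which is a copy of $K_{3,3}$ with one edge removed. Call the right endpoint of the missing edge the *entry* and its left endpoint the *exit*. Connect the gadgets as follows.

- For each arc $e=vw$ and each $i$, join the exit of $(v,i)$ to the entry of $(w,\pi_e(i))$.
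- Join a new left vertex $a$ to the three entries at the first node.
- Join a new right vertex $z$ to the three exits at the last node.

The resulting graph is simple, cubic and bipartite. Each gadget has three vertices on either side. Hence a perfect matching uses the outside edge at its entry if and only if it uses the outside edge at its exit. It follows that if $a$ is matched into gadget $i$ of the first node, then $z$ is matched into gadget $\pi(i)$ of the last node. So the six edges at $a$ and $z$ reveal a pair $(i,\pi(i))$.

**Hardness for logarithmic space.** Given a directed path by its successor relation, deciding whether a node $u$ precedes another node $v$ is complete for logarithmic space under $\mathrm{AC}^0$ reductions [Ete97]. Append a new last node. Put two different transpositions on the arcs leaving $u$ and $v$, and the identity on all other arcs. The two possible orders of $u$ and $v$ give the two different 3-cycles as $\pi$. These disagree at every point, so one pair $(i,\pi(i))$ determines the order. Both the construction and the decoding are in $\mathrm{AC}^0$.

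**Parallel time.** Given bits $x_1,\dots,x_t$, take a path with $t$ arcs, and put the permutation $i\mapsto i+x_j\bmod3$ on arc $j$. The graph has size $O(t)$ and can be written in constant parallel time. From the indicator vector of a perfect matching, we learn in constant time whether $\sum_jx_j\equiv0\pmod3$.

At the all-zero input, flipping any one bit changes this answer. Cook, Dwork and Reischuk [CDR86] showed that every Boolean function with such an input requires CREW time $\Omega(\log t)$, for any number of processors. ∎
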